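\documentclass{amsart}
\usepackage{amssymb}
\usepackage[]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{thm}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ch}{\mathrm{ch}}

\title[Vanishing on convolution diagrams]{Higher vanishing on Lusztig's convolution diagrams and positivity of quiver Kostka-Shoji polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

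\begin{document}

\begin{abstract}
Orr and Shimozono conjectured that, for every quiver, the vector bundles attached to dominant weights on Lusztig's convolution diagram have no higher cohomology, so that quiver Kostka-Shoji polynomials have nonnegative coefficients. We decide this conjecture for every connected quiver except the two quivers of type $D_4$ whose central vertex is a sink or a source.

The conjecture is true when the underlying graph is a path or a cycle, for all orientations, flag types and dominant weights. Apart from the two undecided quivers, it is false for every other connected quiver. When such a quiver has no oriented cycle, positivity fails as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a quiver. A sequence $\bi$ of vertices and a sequence $\ba$ of positive integers determine Lusztig's \textit{convolution diagram} $\cW$ \cite{Lu}, which parametrizes representations of $Q$ equipped with a flag of subrepresentations. A dominant weight $\mu$ determines a vector bundle $\cW^\mu$ on $\cW$. Orr and Shimozono \cite{OS1} proved that the \textit{quiver Kostka-Shoji polynomials}, the Schur coefficients of their quiver Hall-Littlewood functions, are graded multiplicities in the Euler characteristic of $\cW^\mu$. They conjectured \cite[Conjecture 2.15]{OS1} that
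\begin{align}\label{E:conj}
H^p(\cW,\cW^\mu)=0\qquad\text{for all $p>0$,}
\end{align}
so that these polynomials are graded multiplicities in an actual representation.

Call a quiver \textit{exceptional} if it has type $D_4$ and its three arrows all point toward, or all point away from, the central vertex. Our main result (Theorem~\ref{T:main}) says that a connected quiver which is not exceptional satisfies \eqref{E:conj} for all $\bi,\ba,\mu$ if and only if its underlying graph is a path or a cycle. Among such quivers without oriented cycles, the same condition characterizes the positivity of the Kostka-Shoji polynomials.

\subsection{Special cases}

\subsubsection{Single loop}
Here $\cW$ is the cotangent bundle of a partial flag variety. Broer \cite{Bro} proved \eqref{E:conj} for complete flags. For partial flags, positivity is due to Blasiak, Morse and Pun \cite{BMP}, and vanishing follows from Kato's proof of the Chen-Haiman conjecture \cite{Ka}; see also \cite{Gr}. Kato's theorem is the closest predecessor of the positive half of our result. It is the case of Theorem~\ref{T:vanishing} in which $Q$ is a loop and the staircase is strictly triangular.

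\subsubsection{Cyclic quivers}
For an oriented cycle, with $\bi$ winding periodically around it and all entries of $\ba$ equal to $1$, vanishing is known \cite{FI} \cite{Hu}. A positive tableau formula for certain parabolic data is given in \cite{OS2}. We treat all $\bi$ and $\ba$, and all orientations of the cycle.

\subsubsection{Dynkin quivers}
For $\mu=0$ and flags coming from a single subrepresentation, \eqref{E:conj} holds for Dynkin and extended Dynkin quivers by work of L\H{o}rincz and Weyman \cite{LW}. Orbit closures have rational singularities in types $A$ and $D$ \cite{BZ}. Nevertheless, we find that the conjecture fails for every orientation of $D_n$ with $n\ge5$, and of $E_6,E_7,E_8$. These counterexamples use nonzero weights, so they say nothing about singularities of orbit closures in type $E$.

\subsubsection{General quivers}
Vanishing holds for sufficiently regular weights by Panyushev's theorem \cite{P} \cite{Hu}. In the other direction, Vilonen and Xue \cite{VX} showed that the normalized null-cone of several copies of $\mathfrak{sl}_6$ need not have rational singularities. Their resolution of the null-cone is a convolution diagram, so their result already contradicts \eqref{E:conj} for one vertex with sufficiently many loops.

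\subsection{Staircase matrices}
The fiber of $\cW$ over a flag is a product of spaces of staircase matrices, one for each arrow. Feigin, Khoroshkin and Makedonskyi \cite{FKM}, extending Lascoux's nonsymmetric Cauchy identity \cite{Las}, filtered the symmetric algebra of such a space by tensor products of a Demazure module and a van der Kallen module. On a path or a cycle we can arrange that each vertex receives at most one module of each kind. Theorems of van der Kallen \cite{vdK1} and Mathieu \cite{Ma} then give the vanishing, one vertex at a time (Section~\ref{S:positive}).

\subsection{Curves of positive genus}
Large multiples of a singular weight detect the cohomology of the varieties obtained by fixing a representation together with part of the flag. In Section~\ref{S:negative} we arrange for these varieties to be curves of genus $3$ or $8$. That such curves occur as quiver Grassmannians of wild quivers is well known \cite{Re} \cite{Ri}. The additional point is that a fixed flag at one vertex can imitate a long arm attached to a neighboring vertex. This is how Dynkin quivers acquire such curves.

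\subsection{What remains}
We neither prove nor disprove the conjecture for the two exceptional quivers. They are opposite to each other, so they form a single open case. We also do not classify positivity, as opposed to vanishing, for quivers with oriented cycles (see Remark~\ref{R:positivity}).

\section{Convolution diagrams}

\subsection{Quiver}
We work over $\C$. A quiver $Q$ has finite sets $Q_0$ of vertices and $Q_1$ of arrows, and an arrow $b$ goes from $tb$ to $hb$. We allow loops and multiple arrows. The \textit{valence} of a vertex is the number of ends of arrows at it, so a loop contributes $2$. A connected quiver has all valences at most $2$ exactly when its underlying graph is a path or a cycle. Here a single vertex is a path, and cycles of length $1$ and $2$ are included. We call $Q$ \textit{acyclic} if it has no oriented cycle. A \textit{subquiver} is obtained by deleting arrows and vertices.

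\subsection{Flags}
Fix $\bi=(i_1,\dotsc,i_m)\in Q_0^m$ and positive integers $\ba=(a_1,\dotsc,a_m)$. Let $V=\bigoplus_{i\in Q_0}V^{(i)}$ with $\dim V^{(i)}=\sum_{i_k=i}a_k$, and put
\[
G=\prod_{i\in Q_0}GL(V^{(i)}),\qquad E=\bigoplus_{b\in Q_1}\Hom(V^{(tb)},V^{(hb)}).
\]
A \textit{flag of type $(\bi,\ba)$} is a chain of graded subspaces $V=F(0)\supset\dotsm\supset F(m)=0$ such that $F(k-1)/F(k)$ has dimension $a_k$ and is concentrated at $i_k$. It is \textit{strictly $\phi$-stable}, for $\phi\in E$, if every arrow maps $F(k-1)$ into $F(k)$ for all $k$. The convolution diagram $\cW$ is the variety of pairs $(\phi,F)$ with $F$ strictly $\phi$-stable.

Let $B=\prod_iB^{(i)}\subset G$ be the lower triangular Borel subgroup, and let $P\supset B$ be the stabilizer of the $B$-fixed flag of type $(\bi,\ba)$. Then
\[
\cW=G\times^PW,\qquad W=\bigoplus_{b\in Q_1}W_b,\qquad W_b\subset\Hom(V^{(tb)},V^{(hb)}).
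\]
The subspace $W_b$ is stable under $B^{(tb)}\times B^{(hb)}$ acting independently on the source and the target. This is so even when $b$ is a loop.

\subsection{Vector bundles}
For a $B$-module $M$, let $H^p(G/B,M)$ denote the cohomology of the bundle $G\times^BM$. Put $\cL_\mu=G\times^B\C_\mu$. A weight $\mu=(\mu^{(i)})$ is \textit{dominant} if every $\mu^{(i)}$ is weakly decreasing, and then $L_\mu=H^0(G/B,\C_\mu)$ is irreducible. Cutting dominant weights into blocks of sizes $a_k$ gives exactly the $(\bi,\ba)$-dominant sequences of \cite{OS1}.

The bundle $\cW^\mu$ is the pullback to $\cW$ of the direct image of $\cL_\mu$ along $G/B\to G/P$. For dominant $\mu$ the higher direct images vanish, so
\begin{align}\label{E:Borel}
H^p(\cW,\cW^\mu)\cong H^p(G\times^BW,\cL_\mu)\cong H^p(G/B,\C_\mu\otimes\C[W]);
\end{align}
see \cite[Proposition 2.11]{OS1} and its proof. These spaces carry one grading for each arrow $b$, recorded by a variable $t_b$. The quiver Kostka-Shoji polynomials $\cK_{\la,\mu}$ are given by
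\begin{align}\label{E:Kostka}
\sum_p(-1)^p\,\ch\, H^p(\cW,\cW^\mu)=\sum_{\la\text{ dominant}}\cK_{\la,\mu}(t_{Q_1})\,\ch\,L_\la .
\end{align}

\subsection{Classification}

\begin{thm}\label{T:main}
Let $Q$ be a connected quiver.
\begin{enumerate}
\item[(a)] Suppose the underlying graph of $Q$ is a path or a cycle. Then we have $H^p(\cW,\cW^\mu)=0$ for all $(\bi,\ba)$, all dominant $\mu$ and all $p>0$. Hence every $\cK_{\la,\mu}$ has nonnegative coefficients.
\item[(b)] Suppose the underlying graph is neither a path nor a cycle, and $Q$ is not exceptional. Then $H^1(\cW,\cW^\mu)\ne0$ for some $(\bi,\ba)$ and some dominant $\mu$.
\item[(c)] If $Q$ is as in \textup{(b)} and is acyclic, then some $\cK_{\la,\mu}$ with $\mu$ dominant has a negative coefficient.
\end{enumerate}
\end{thm}

Part (a) follows from \eqref{E:Borel} and Theorem~\ref{T:vanishing}. Parts (b) and (c) are Propositions~\ref{P:acyclic} and~\ref{P:cyclic}.

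\begin{lem}\label{L:sub}
If the conclusion of \textup{(b)}, or of \textup{(c)}, holds for a subquiver of $Q$ or for the opposite quiver of $Q$, then it holds for $Q$.
\end{lem}
\begin{proof}
Data $(\bi,\ba,\mu)$ for a subquiver are also data for $Q$. The cohomology \eqref{E:Borel} for the subquiver is the part of the cohomology for $Q$ of degree zero in the deleted arrows.

Passing to dual spaces, transposed maps and annihilators of flags identifies $\cW$ with the convolution diagram of the opposite quiver for the reversed sequences. This identification respects the grading and takes dominant weights to dominant weights.
\end{proof}

\begin{rem}\label{R:positivity}
By Lemma~\ref{L:sub}, positivity fails for any quiver that contains a subquiver as in (c), whether or not it has oriented cycles.
\end{rem}

\section{Paths and cycles}\label{S:positive}

\subsection{Dual Demazure modules}
In this subsection $G$ is a single general linear group with Borel subgroup $B$. Write a weight as $\gamma=w\nu$, with $\nu$ dominant and $w$ of minimal length, and let $X_w=\overline{BwB/B}$. Define $B$-modules
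\[
\sP_\gamma=H^0(X_w,\cL_\nu),\qquad
\sA_\gamma=\{s\in\sP_\gamma\mid s|_{X_v}=0\text{ for all }v<w\}.
\]
The dual of $\sP_\gamma$ is a Demazure module. The dual of $\sA_\gamma$ is the quotient of that Demazure module by the sum of the smaller ones, called a \textit{van der Kallen module} in \cite{FKM}. We have $\sP_0=\sA_0=\C$ and $\sP_{w_0\nu}=L_\nu$. A finite-dimensional $B$-module is \textit{excellent} if it has a filtration whose quotients are modules $\sP_\gamma$.

We use the following known results. In the references, $\sP_\gamma$ and $\sA_\gamma$ are written $P(\gamma)$ and $Q(\gamma)$, and the sign convention for weights may differ.

\begin{thm}\label{T:known}
Let $M$ be an excellent $B$-module.
\begin{enumerate}
\item[(a)] \textup{\cite{vdK1} \cite[Chapter 3]{vdK2}} $H^p(B,M\otimes\sA_\delta)=0$ for all weights $\delta$ and all $p>0$.
\item[(b)] \textup{(Joseph's conjecture; \cite{Ma} \cite[Chapter 5]{vdK2})} $\C_\mu\otimes M$ is excellent for every dominant $\mu$.
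\item[(c)] \textup{\cite[Chapters 2 and 3]{vdK2}} $H^0(X_w,G\times^BM)$ is excellent for every $w$.
\end{enumerate}
\end{thm}

\begin{prop}\label{P:vertex}
For $\mu$ dominant, $\gamma$ and $\delta$ arbitrary, and $p>0$,
\[
H^p(G/B,\C_\mu\otimes\sP_\gamma\otimes\sA_\delta)=0.
\]
\end{prop}
\begin{proof}
Let $L$ be an irreducible $G$-module. Frobenius reciprocity and complete reducibility give
\[
\Hom_G\bigl(L^*,H^p(G/B,M)\bigr)\cong H^p(B,L\otimes M)
\]
for any $B$-module $M$. By Theorem~\ref{T:known}(a), it is therefore enough to show that $\C_\mu\otimes L\otimes\sP_\gamma$ is excellent.

Write $\gamma=w\nu$ as above. The module $L$ is excellent, so $L\otimes\C_\nu$ is excellent by Theorem~\ref{T:known}(b). The bundle $G\times^BL$ is trivial, so
\[
L\otimes\sP_\gamma\cong H^0\bigl(X_w,G\times^B(L\otimes\C_\nu)\bigr).
\]
This is excellent by Theorem~\ref{T:known}(c). A second use of Theorem~\ref{T:known}(b) finishes the proof.
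\end{proof}

\subsection{Staircases}
Let $U',U''$ be vector spaces with Borel subgroups $B'\subset GL(U')$ and $B''\subset GL(U'')$. A \textit{staircase} is a $B'\times B''$-stable subspace $S\subset U'\otimes U''$. In bases adapted to the Borel subgroups, it consists of the matrices supported on a Young diagram.

\begin{thm}[{\cite[Theorem A]{FKM}}]\label{T:FKM}
For a staircase $S$, each graded component of $\C[S]$ has a filtration by $B'\times B''$-submodules whose quotients have the form $\sP_\gamma\boxtimes\sA_\delta$.
\end{thm}

The statement in \cite{FKM} is the dual one: $\mathrm{Sym}(S)$ is filtered by products of a Demazure module and a van der Kallen module. It is stated there for diagrams with no empty row or column. This is no restriction. If $U'_0\subset U'$ is $B'$-stable, then a Demazure module in a Schur functor of $U'_0$ is also a Demazure module in the same Schur functor of $U'$, and it has the same smaller Demazure modules.

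Note that the hypothesis of Theorem~\ref{T:FKM} is symmetric in $U'$ and $U''$. We may thus choose which of the two groups receives the modules $\sP_\gamma$.

\subsection{Vanishing}
We return to the group $G=\prod_iGL(V^{(i)})$. The staircases in the next theorem need not come from a common pair $(\bi,\ba)$, and for a loop they need not consist of nilpotent matrices.

\begin{thm}\label{T:vanishing}
Suppose every vertex of $Q$ has valence at most $2$. For each arrow $b$ let $W_b\subset\Hom(V^{(tb)},V^{(hb)})$ be any subspace stable under $B^{(tb)}\times B^{(hb)}$, and put $W=\bigoplus_bW_b$. Then
\[
H^p(G/B,\C_\mu\otimes\C[W])=0
\]
for all dominant $\mu$ and all $p>0$.
\end{thm}
\begin{proof}
Travel along each component of $Q$ in one direction, ignoring the orientation of the arrows. This labels the two ends of each arrow ``first'' and ``second'', in such a way that no vertex carries two ends with the same label.

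Regard $W_b$ as a staircase in $(V^{(tb)})^*\otimes V^{(hb)}$. The families of modules $\sP_\gamma$ and $\sA_\delta$ depend only on the group and its Borel subgroup, so it does not matter that one factor is a dual space. Apply Theorem~\ref{T:FKM} to $W_b$, placing the modules $\sP_\gamma$ at the first end of $b$ and the modules $\sA_\delta$ at the second.

Now tensor these filtrations over all $b$ and restrict to $B$. Each multigraded component of $\C_\mu\otimes\C[W]$ acquires a finite filtration whose quotients are external tensor products, over $i\in Q_0$, of $B^{(i)}$-modules
\[
\C_{\mu^{(i)}}\otimes\sP_{\gamma_i}\otimes\sA_{\delta_i}.
\]
Here $\gamma_i=0$ if no first end lies at $i$, and $\delta_i=0$ if no second end lies at $i$. By Proposition~\ref{P:vertex} and the K\"unneth formula, none of these quotients has higher cohomology. The theorem follows from the long exact sequence.
\end{proof}

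\section{Curves in fibers}\label{S:negative}

From now on we write flags in increasing order. Strict stability then says that $\phi$ maps each term into the preceding one.

\subsection{Marked subspaces}
Let $R\supset B$ be a parabolic subgroup of $G$. A point $\La\in G/R$ is a partial flag at each vertex, whose members we call \textit{marked}. Consider the projective morphism
\[
f:\cW_R=G\times^{P\cap R}W\longrightarrow E\times G/R .
\]
Its fiber over $(\phi,\La)$ consists of the strictly $\phi$-stable flags $F$ of type $(\bi,\ba)$ such that, at each vertex, the members of $F$ and of $\La$ together form a chain.

\begin{lem}\label{L:criterion}
Let $Y$ be a smooth connected projective curve of genus $g\ge2$.
\begin{enumerate}
\item[(a)] If some fiber of $f$, with its reduced structure, is isomorphic to $Y$, then $H^1(\cW,\cW^\mu)\neq0$ for some dominant $\mu$.
\item[(b)] If the general fiber of $f$ is a smooth connected curve of genus $g$, then some $\cK_{\la,\mu}$ with $\mu$ dominant has a negative coefficient.
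\end{enumerate}
\end{lem}
\begin{proof}
Put $\cR^p=R^pf_*\cO$. Choose a dominant character $\omega$ of $R$ such that $\cL_\omega$ is ample on $G/R$. The map $G\times^BW\to\cW_R$ is a bundle of flag varieties, and $E$ is affine. By \eqref{E:Borel} and Serre vanishing, for $n\gg0$ we have
\[
M^p_n:=H^p(\cW,\cW^{n\omega})\cong H^0(E\times G/R,\ \cR^p\otimes\cL_{n\omega}),
\]
and the sheaf on the right is generated by its global sections.

(a) Near the given point all fibers have dimension at most $1$. Hence $R^2f_*$ of the ideal sheaf of $Y$ vanishes there, and $\cR^1$ surjects onto $H^1(Y,\cO_Y)\ne0$. Thus $M^1_n\neq0$ for $n\gg0$.

(b) The generic ranks of $\cR^0$ and $\cR^1$ are $1$ and $g$, and the other $\cR^p$ have rank $0$. Each $M^p_n$ is a finitely generated graded $\C[E]$-module. Computing Hilbert polynomials over the generic point of $E$ gives
\[
\sum_p(-1)^p\,\mathrm{rank}_{\C[E]}M^p_n=(1-g+o(1))\dim L_{n\omega}\qquad(n\to\infty).
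\]
Fix $n$ so that this is negative. Then $\sum_p(-1)^p\dim(M^p_n)_d<0$ in all large total degrees $d$. By \eqref{E:Kostka}, some $\cK_{\la,n\omega}$ has a negative coefficient.
\end{proof}

\subsection{Chains of subrepresentations}
Suppose $Q$ is acyclic, and order its vertices so that every arrow goes from a later vertex to an earlier one. Given a chain of graded subspaces of $V$, refine each step $N\subset N'$ by replacing the components of $N$ with those of $N'$, one vertex at a time in this order, and omit repetitions. The resulting flag is strictly $\phi$-stable if and only if the original chain consists of subrepresentations. So the variety of representations equipped with a chain of subrepresentations of prescribed dimension vectors is a convolution diagram.

We specify $R$ by marking some components of some terms of the chain. A fiber of $f$ then consists of the chains in a fixed representation whose marked components are fixed. If the chain is $0\subset N\subset V$ and nothing is marked, the fibers are \textit{quiver Grassmannians}.

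Say that $Q$ \textit{carries genus $g$} if, for some such choice, the general fiber of $f$ is a smooth connected curve of genus $g$. General fibers are smooth because $\cW_R$ is smooth. To identify one with a smooth projective curve, it therefore suffices to find a bijective morphism between the two, in either direction.

\subsection{A plane quartic}
For general $4\times4$ matrices $A_1,A_2,A_3$, put $A(x)=x_1A_1+x_2A_2+x_3A_3$ and
\[
\Gamma_3=\{x\in\bP^2\mid\det A(x)=0\}.
\]
The determinantal hypersurface is smooth away from the matrices of corank at least $2$, which have codimension $4$. By Bertini's theorem, $\Gamma_3$ is a smooth quartic, of genus $3$, and $A(x)$ has corank $1$ at each of its points.

We also need a fact about the Kronecker quiver, which has two parallel arrows. Let $X$ be its indecomposable representation of dimension $k-1$ at the source and $k$ at the sink. It has no self-extensions, so $X\otimes\C^3$ is the general representation of its dimension vector. Moreover:
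\begin{align}\label{E:Kronecker}
\text{if $N\subset X\otimes\C^3$ and $\underline{\dim}\,N=\underline{\dim}\,X$, then $N=X\otimes\ell$ for some $\ell\in\bP^2$.}
\end{align}
Indeed, each indecomposable summand of $N$ has a nonzero map to $X$. By Kronecker's classification its dimension vector has the form $(j-1,j)$. So there is exactly one summand, and $N\cong X$. Since $\mathrm{End}(X)=\C$, we obtain \eqref{E:Kronecker}.

\begin{lem}\label{L:three}
The following quivers carry genus $3$:
\begin{enumerate}
\item[(i)] two vertices joined by three parallel arrows;
\item[(ii)] a cycle which is not an oriented cycle, with one more arrow from a new vertex to a vertex $v$ of the cycle;
\item[(iii)] the star with four arrows, all pointing toward the center.
\end{enumerate}
In \textup{(i)} and \textup{(ii)} the curve is a quiver Grassmannian.
\end{lem}
\begin{proof}
(i) Take dimension $4$ at both vertices, with general maps $A_1,A_2,A_3$. Consider subrepresentations consisting of a line $\C u$ and a plane containing the vectors $A_iu$. The points $x$ with $A(x)u=0$ form a nonempty linear subspace of $\bP^2$ contained in $\Gamma_3$. This must be a single point, so the $A_iu$ span the plane. Hence $x\mapsto\ker A(x)$ defines a bijective morphism from $\Gamma_3$ to the quiver Grassmannian.

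(ii) Choose two arrows that point in opposite directions around the cycle. Removing them leaves two arcs, and both arrows go from the same arc to the other. Use dimension vectors that are constant on each arc, both for the representation and for the subrepresentation. In a general representation the maps inside the arcs are invertible, so we may assume that the cycle is the Kronecker quiver.

Choose $X$ with $\dim X_v=4$. Put $X\otimes\C^3$ on the cycle, and a general $8$-dimensional subspace $C\subset X_v\otimes\C^3$ at the new vertex. Consider subrepresentations with the dimension vector of $X$ on the cycle and dimension $1$ at the new vertex. By \eqref{E:Kronecker} they are pairs consisting of $\ell\in\bP^2$ and a line in the kernel of
\[
X_v\otimes\ell\longrightarrow(X_v\otimes\C^3)/C .
\]
This map is given by a general $4\times4$ matrix of linear forms in $\ell$. The quiver Grassmannian is therefore $\Gamma_3$.

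(iii) Let $0$ be the center. Give the vertices $0,1,2,3,4$ the dimensions $30$, $15$, $15$, $15$, $12$. Listing components in this order, consider chains
\[
(F,N_1,N_2,N_3,0)\subset(F',N_1,N_2,N_3,C)\subset(F'',N_1,N_2,N_3,V^{(4)})\subset V,
\]
where $N_a,F,F',F'',C$ have dimensions $5,10,17,18,8$, and $C$ is marked.

In a general representation we may write $V^{(0)}=\C^{15}\otimes\C^2$ and $V^{(a)}=\C^{15}\otimes p_a$ for $a=1,2,3$, where the $p_a$ are distinct lines in $\C^2$. Then $F=N_1\oplus N_2$. The condition $N_3\subset F$ forces $F=L\otimes\C^2$ and $N_a=L\otimes p_a$ for a single $5$-dimensional $L\subset\C^{15}$.

The inclusion of $V^{(4)}$ in $V^{(0)}$ is a general pair of maps $V^{(4)}\to\C^{15}$. We identify this Kronecker representation with $X\otimes\C^3$, where $X$ has source $X'$ of dimension $4$ and sink $X''$ of dimension $5$. From $F+V^{(4)}\subset F''$ we get $\dim(F\cap V^{(4)})\ge4$. Then \eqref{E:Kronecker} gives $L=X''\otimes\ell$. Since the combined map $X'\to X''\oplus X''$ is injective, $F\cap V^{(4)}=X'\otimes\ell$. In particular $F''=F+V^{(4)}$.

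Finally, $F'$ exists if and only if $C$ meets $X'\otimes\ell$ nontrivially. As in (ii), this says that $\ell\in\Gamma_3$. The intersection is then a line, and $F'=F+C$.
\end{proof}

\begin{ex}
For three arrows from a vertex $1$ to a vertex $0$, the proof of (i) uses $\bi=(1,0,1,0)$, $\ba=(3,2,1,2)$ and $\mu=0$. The $\C[E]$-modules $H^0(\cW,\cO)$ and $H^1(\cW,\cO)$ have ranks $1$ and $3$.
\end{ex}

\subsection{A curve of genus eight}
Let $U_1\subset\dotsm\subset U_7$ and $U'_1\subset\dotsm\subset U'_7$ be general flags in $\C^{28}$ with $\dim U_j=\dim U'_j=4j$. Let $C\subset\C^{28}$ be a general subspace of dimension $22$. Define $\Sigma\subset\Gr(7,28)$ by the conditions
\begin{align}\label{E:Sigma}
\dim(F\cap U_j)\ge j,\quad\dim(F\cap U'_j)\ge j\quad(1\le j\le7),\qquad\dim(F\cap C)\ge5 .
\end{align}

\begin{lem}\label{L:Sigma}
For $F\in\Sigma$ all the inequalities \eqref{E:Sigma} are equalities. There is a bijective morphism from the reduced variety $\Sigma$ to a smooth connected curve $\Gamma_8$ of genus $8$.
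\end{lem}
\begin{proof}
The spaces $Z_j=U_j\cap U'_{8-j}$ have dimension $4$, and $\C^{28}=\bigoplus_jZ_j$. Their images $\overline Z_j$ in $\C^{28}/C\cong\C^6$ are seven general $4$-dimensional subspaces. In particular $\bigcap_j\overline Z_j=0$. Let
\[
\Gamma_8=\{L\in\Gr(2,6)\mid L\cap\overline Z_j\neq0\text{ for }1\le j\le 7\}.
\]
This is an intersection of seven general translates of the Schubert divisor. By Kleiman's theorem \cite{Kl} it avoids the codimension $4$ loci $\{L\subset\overline Z_j\}$ and is a smooth transverse intersection. It is connected because the divisors are ample. The Grassmannian $\Gr(2,6)$ has dimension $8$, degree $14$ and canonical bundle $\cO(-6)$. So $\Gamma_8$ is a curve whose canonical bundle $\cO(1)$ has degree $14$, and its genus is $8$.

Let $F\in\Sigma$. The subspaces $F\cap U_j$ and $F\cap U'_{8-j}$ of $F$ have dimensions adding up to at least $8$, so $F\cap Z_j\ne0$. Hence $F=\bigoplus_j\ell_j$ for lines $\ell_j\subset Z_j$, and the first two families of inequalities are equalities. The image $L$ of $F$ in $\C^6$ has dimension at most $2$ and meets every $\overline Z_j$. It cannot be a line, so $\dim(F\cap C)=5$ and $L\in\Gamma_8$. Conversely, for $L\in\Gamma_8$ the lines $L\cap\overline Z_j$ lift uniquely to lines $\ell_j\subset Z_j$, and these give the unique $F\in\Sigma$ with image $L$.
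\end{proof}

Let $T$ be the quiver $13\to12\to\dotsm\to1$ with one more vertex $*$ and one more arrow $*\to7$.

\begin{lem}\label{L:eight}
The following quivers carry genus $8$:
\begin{enumerate}
\item[(i)] type $D_4$, with arrows $1\to0$, $2\to0$, $0\to3$;
\item[(ii)] type $D_5$, with arrows $1\to0$, $2\to0$, $3\to0$, $3\to4$;
\item[(iii)] type $D_5$, with arrows $1\to0$, $2\to0$, $3\to0$, $4\to3$;
\item[(iv)] the quiver $T$.
\end{enumerate}
In \textup{(iv)} the curve is a quiver Grassmannian.
\end{lem}
\begin{proof}
In (i)--(iii), give vertex $2$ dimension $22$ and all other vertices dimension $28$. A general representation identifies all the $28$-dimensional spaces with $\C^{28}$, and identifies $V^{(2)}$ with $C$. We list components in the order $0,1,2,\dotsc$. A term containing $j$ stands for seven consecutive terms, $j=1,\dotsc,7$. Use the chains
\begin{align*}
&\text{(i)}&&(F_j,0,0,U'_j)\subset(F_7,0,N,U'_7)\subset(F^j,U_j,N,U'_7)\subset V,\\
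&\text{(ii)}&&(F,0,N,F_j,U'_j)\subset(F^j,U_j,N,F_7,U'_7)\subset V,\\
&\text{(iii)}&&(F,0,N,\tilde F,0)\subset(F^j,U_j,N,\tilde F,0)\subset(F^7,U_7,N,\tilde F^j,U'_j)\subset V.
\end{align*}
The subspaces $U_j$ and $U'_j$ are marked, and
\[
\dim F=\dim\tilde F=7,\quad\dim F_j=j,\quad\dim F^j=\dim\tilde F^j=7+3j,\quad\dim N=5.
\]
In (i) put $F=F_7$. In (ii) and (iii), the arrow $3\to0$ forces $F_7=F$ and $\tilde F=F$ respectively. The remaining conditions are $N\subset F\cap C$ and $F+U_j\subset F^j$, together with
\[
F_j\subset F\cap U'_j\ \text{ in (i) and (ii)},\qquad F+U'_j\subset\tilde F^j\ \text{ in (iii)}.
\]
They imply \eqref{E:Sigma}. Conversely, by Lemma~\ref{L:Sigma} each $F\in\Sigma$ extends to exactly one chain, in which all these inclusions are equalities. So the general fiber maps bijectively to $\Gamma_8$.

For (iv), the representation
\[
U_1\to\dotsm\to U_7=\C^{28}\to\C^{28}/U'_1\to\dotsm\to\C^{28}/U'_6,\qquad C\to U_7,
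\]
is general of its dimension vector. Consider subrepresentations of dimension $j$ in $U_j$, dimension $7-j$ in $\C^{28}/U'_j$, and dimension $5$ in $C$. The component $F$ at vertex $7$ satisfies \eqref{E:Sigma}. Again each $F\in\Sigma$ occurs exactly once.
\end{proof}

\subsection{Acyclic quivers}

\begin{prop}\label{P:acyclic}
Parts \textup{(b)} and \textup{(c)} of Theorem~\ref{T:main} hold when $Q$ is acyclic.
\end{prop}
\begin{proof}
By Lemmas~\ref{L:sub} and~\ref{L:criterion}, it suffices to find a subquiver of $Q$, or of its opposite, among those in Lemmas~\ref{L:three} and~\ref{L:eight}.

Suppose $Q$ is not a tree, and choose a shortest cycle in its underlying graph. Since $Q$ is connected and is not this cycle, some other arrow $b$ meets it. If one end of $b$ is off the cycle, use Lemma~\ref{L:three}(ii). Otherwise minimality forces the cycle to have length $2$. Then three arrows join two vertices, and they are parallel because $Q$ is acyclic. Use Lemma~\ref{L:three}(i).

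Suppose $Q$ is a tree. It has a vertex $v$ of valence at least $3$. If $v$ has both incoming and outgoing arrows, use Lemma~\ref{L:eight}(i). Otherwise we may assume that $v$ is a sink. If its valence is at least $4$, use Lemma~\ref{L:three}(iii). If its valence is $3$, then some neighbor of $v$ meets another arrow, because $Q$ is not exceptional. Use Lemma~\ref{L:eight}(ii) or (iii).
\end{proof}

\subsection{Oriented cycles}
In the presence of an oriented cycle we use a special fiber, obtained by winding an acyclic quiver around the cycle.

\begin{prop}\label{P:cyclic}
Part \textup{(b)} of Theorem~\ref{T:main} holds when $Q$ has an oriented cycle.
\end{prop}
\begin{proof}
Choose a shortest oriented cycle, possibly a loop, and another arrow $b$ that meets it. If both ends of $b$ lie on the cycle, then minimality forces $b$ to be parallel to an arrow of the cycle. By Lemma~\ref{L:sub} we may assume that $Q$ consists of the cycle and $b$, and that one of the following holds:
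\begin{itemize}
\item $b$ is parallel to an arrow of the cycle. Let $Q'$ be $3\to2\rightrightarrows1$, and put $s=3$.
\item $b$ goes from a new vertex to the cycle. Let $Q'=T$, and put $s=13$.
\end{itemize}
In both cases $Q'$ is a path $s\to\dotsm\to1$ with one extra arrow. There is a map of quivers $\pi:Q'\to Q$ that winds the path around the cycle and sends the extra arrow to $b$. By Lemma~\ref{L:three}(ii) or Lemma~\ref{L:eight}(iv), some representation $M$ of $Q'$ has a quiver Grassmannian $Y$ which is a smooth connected curve of genus $3$ or $8$. We realize $Y$ as a reduced fiber of $f$ for $Q$. Lemma~\ref{L:criterion}(a) then applies.

Put $V^{(i)}=\bigoplus_{\pi(k)=i}M_k$. Let each arrow of $Q$ act by the sum of the maps of $M$ lying over it, and by zero on the remaining summands. This defines $\phi\in E$. The graded subspaces $\La_k=M_1\oplus\dotsm\oplus M_k$, for $0\le k\le s$, satisfy $\phi\La_k\subset\La_{k-1}$ when $k\ge1$. We mark their components.

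Given subspaces $N_k\subset M_k$ of the dimensions prescribed by $Y$, form the chain
\[
0\subset F_1\subset\dotsm\subset F_s\subset\La_s,\qquad F_k=\La_{k-1}\oplus N_k .
\]
The quotient $F_{k+1}/F_k$ is $M_k/N_k\oplus N_{k+1}$. If $\pi(k)\ne\pi(k+1)$, insert the term $F_k\oplus N_{k+1}$ between $F_k$ and $F_{k+1}$. If $Q'=T$, also insert $F_7\oplus N_*$ directly after $F_7$, add $N_*$ to all later terms, and end the chain with $V$. Every step is now concentrated at one vertex, so we have a flag of some type $(\bi,\ba)$ independent of the $N_k$.

The flags of this type that form a chain with the marked subspaces at every vertex are exactly the flags just constructed. Indeed, at a vertex of the cycle each component either has the dimension of a marked subspace, and so equals it, or lies between the components of some $\La_{k-1}$ and $\La_k$, and so amounts to a choice of $N_k$.

Finally, $\phi\La_k\subset\La_{k-1}\subset F_k$ for $1\le k\le s$, and $\phi M_*\subset\La_s$ if $Q'=T$. So strict stability reduces to the conditions $\phi N_{k+1}\subset N_k$, together with $\phi N_*\subset N_7$ if $Q'=T$. These say that $N$ is a subrepresentation of $M$. The reduced fiber of $f$ over $(\phi,\La)$ is therefore $Y$.
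\end{proof}

\end{document}
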